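\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\Hknp}{G^{(\ell)}(n,p)}

\title{A short proof of the block theorem\\ for random Ramsey problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nenadov, Person, \v Skori\'c and Steger reduced lower bounds for several random
Ramsey problems to deterministic colouring questions. Their main theorem says
that, for a strictly $\ell$-balanced hypergraph $F$ and $p\le cn^{-1/m_\ell(F)}$,
with high probability all $F$-blocks of the random $\ell$-uniform hypergraph have
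bounded size. We give a short, self-contained proof of this theorem in its full
generality. We explore a block by taking a degenerate step whenever one is
available. A double count then shows that a large block needs many such steps,
and a single convergent union bound rules this out.
\end{abstract}

\section{Introduction and Results}

Call a hypergraph $G$ \emph{Ramsey} for $F$ and $r$ if its edges cannot be
coloured with $r$ colours without creating a monochromatic copy of $F$. R\"odl
and Ruci\'nski~\cite{RR93,RR95} found the edge probability at which a random
graph acquires this property. Their upper bound was carried over to hypergraphs
by Friedgut, R\"odl and Schacht~\cite{FRS} and by Conlon and Gowers~\cite{CG}.

A lower bound requires a colouring of the random hypergraph. Nenadov, Person,
\v Skori\'c and Steger~\cite{NPSS} showed that, for this problem and its
anti-Ramsey variants, only certain tightly overlapping families of copies of
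$F$, called \emph{$F$-blocks}, need attention. Their main theorem bounds the
size of these blocks. The purpose of this note is to give a simpler proof of it.

\subsection{Definitions and Notations}

An \emph{$\ell$-graph} is an $\ell$-uniform hypergraph. We write $v(H)$ and
$e(H)$ for the numbers of vertices and edges of $H$. Subgraphs need not be
induced, and an \emph{$F$-copy} is a subgraph isomorphic to $F$. Unions and
intersections of $\ell$-graphs are taken on both vertices and edges. The random
$\ell$-graph $\Hknp$ has $n$ vertices and contains each $\ell$-set independently
with probability $p$. The abbreviation w.h.p.\ means with probability tending to
$1$ as $n\to\infty$.

For $v(J)>\ell$ let $d_\ell(J)=(e(J)-1)/(v(J)-\ell)$, and put
\[
 m_\ell(H)=\max_{J\subseteq H,\ v(J)>\ell}d_\ell(J),
 \qquad
 m(H)=\max_{J\subseteq H,\ v(J)>0}\frac{e(J)}{v(J)} .
\]
An $\ell$-graph $F$ is \emph{strictly $\ell$-balanced} if $d_\ell(J)<d_\ell(F)$
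whenever $J\subsetneq F$ and $v(J)>\ell$.

\subsection{Results -- old and new}

The result we reprove is \cite[Theorem~12]{NPSS}, stated below as
Theorem~\ref{thm:main}. It is the probabilistic input to all the lower bounds
in~\cite{NPSS}, and it underlies the later anti-Ramsey results of Behague,
Hancock, Hyde, Letzter and Morrison~\cite{BHHLM} and of Kuperwasser~\cite{Kup}.

The original proof extends an argument of Nenadov and Steger~\cite{NS}. It builds
a block one copy at a time, and uses five auxiliary claims to follow how many
copies remain ``fully open''. The process is truncated after $\Theta(\log n)$
steps, and two first moment estimates cover the two ways in which it can stop.
Related processes for asymmetric problems are analysed in \cite{GNPSST,BHH,KSW}.
The shortest argument of this kind that we know is due to Kuperwasser and
Samotij~\cite{KS}. It treats graphs, gives priority to regular steps, and is also
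truncated at $\log n$. It needs no closedness assumption, but for a block $B$ it
gives only $e(B)/v(B)\le m_2(F)$. As its authors point out, bounding the size or
the maximum density takes more work.

Our proof gives the bound on the size for every $F$ covered by~\cite{NPSS}, with
explicit constants. It needs no count of fully open copies and no truncation,
and it uses no outside result.

\subsection{Outline of the Proof and organisation of the paper}

From \cite{NS,NPSS} we keep the idea of growing a block by regular and degenerate
steps, and the observation that each degenerate step costs a power of $n$. We
change the order: degenerate steps always come first. A preference for steps that
raise the density has been used for asymmetric problems by Marciniszyn, Skokan,
Sp\"ohel and Steger~\cite{MSSS}, and in~\cite{KSW}. Here it serves to keep the
structure rigid. Whenever we take a regular step, \emph{every} copy leaving the
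explored part is attached to it along a single edge.

This has two consequences. First, away from the degenerate steps each step opens
two branches and uses up only one, so a double count bounds the size of the block
in terms of the number of degenerate steps. Second, away from the degenerate steps
each copy can be attached to the previous one. Hence there are only exponentially
many explorations with a given number of degenerate steps, and we can sum over
all lengths at once. This last step is modelled on the classical proof that a
subcritical random graph has no component with two cycles
\cite[Chapter~5]{JLR}.

Section~\ref{sec:framework} contains the theorem and its complete proof. In
Section~\ref{sec:applications} we recall how lower bounds follow from it.

\section{The general framework}\label{sec:framework}

\subsection{Outline of the Method}

The following notions are those of~\cite{NPSS}. Let $\gamma(F)$ denote the
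largest number of vertices shared by two distinct edges of $F$.

\begin{definition}[Closed edges]
Two edges of an $\ell$-graph $B$ are \emph{equivalent} if they lie in exactly the
same $F$-copies of $B$. An edge is \emph{closed} if it lies in at least two
$F$-copies of $B$ and, in case $\gamma(F)<\ell-1$, is moreover equivalent to no
other edge.
\end{definition}

\begin{definition}[$F$-blocks]
An $\ell$-graph $B$ is an \emph{$F$-block} if
\begin{enumerate}[(B1)]
\item $B$ is the union of its $F$-copies,
\item each $F$-copy in $B$ has at least three closed edges, and
\item for every partition of $E(B)$ into two non-empty parts, some $F$-copy in
$B$ has an edge in both parts.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~12]{NPSS}}]\label{thm:main}
Let $\ell\ge2$ and let $F$ be a strictly $\ell$-balanced $\ell$-graph. Suppose
that $e(F)\ge4$, or that $e(F)=3$ and $\gamma(F)=\ell-1$. There are $c,L>0$ such
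that if $p\le cn^{-1/m_\ell(F)}$, then w.h.p.\ no subgraph of $\Hknp$ is an
$F$-block with more than $L$ vertices.
\end{theorem}

We show that the failure probability is $O(1/n)$ for
\[
 c=\tfrac14\,(v(F)+1)^{-v(F)}
 \qquad\text{and}\qquad
 L=5(\ell+1)\,e(F)\,v(F)^2 .
\]
Applications use the theorem in the following form.

\begin{corollary}[{\cite[Corollary~13]{NPSS}}]\label{cor:density}
For $F$ and $p$ as in Theorem~\ref{thm:main}, w.h.p.\ all $F$-blocks
$B\subseteq\Hknp$ satisfy $m(B)\le m_\ell(F)$. If $p=o(n^{-1/m_\ell(F)})$, then
w.h.p.\ they all satisfy $m(B)<m_\ell(F)$.
\end{corollary}

\subsection{Some useful facts}

Fix $F$ as in Theorem~\ref{thm:main}, and write
\[
 v=v(F),\qquad \gamma=\gamma(F),\qquad
 \alpha=\frac1{m_\ell(F)}=\frac{v-\ell}{e(F)-1},\qquad
 \phi(H)=v(H)-\alpha\, e(H).
\]
The function $\phi$ takes the value $\ell-\alpha$ both on $F$ and on a single
edge. For $p\le cn^{-\alpha}$ and any $\ell$-graph $H$ we have
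\begin{equation}\label{eq:moment}
 \Pr[\Hknp\text{ contains a copy of }H]\le n^{v(H)}p^{e(H)}
 \le c^{e(H)}n^{\phi(H)} .
\end{equation}
The next lemma holds all that we need about $F$. Versions of both computations
occur in~\cite{NPSS}.

\begin{lemma}\label{lem:F}\leavevmode
\begin{enumerate}[(a)]
\item If $J\subsetneq F$ and $v(J)>\ell$, then $\phi(J)\ge\phi(F)+1/e(F)$. In
particular, $F$ has no isolated vertex.
\item Every edge of $F$ has more than $\gamma$ vertices that lie in other edges
of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The difference $\phi(J)-\phi(F)=v(J)-\ell-\alpha(e(J)-1)$ is positive because
$d_\ell(J)<1/\alpha$, and it is an integer multiple of $1/(e(F)-1)$.

(b) Suppose that exactly $t$ vertices of the edge lie in no other edge. Deleting
the edge and these vertices changes $\phi$ by $\alpha-t$ and leaves at least two
edges, so $t<\alpha$ by~(a). Two edges sharing $\gamma$ vertices form a proper
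subgraph $J$ with $\phi(J)-\phi(F)=\ell-\gamma-\alpha$, so $\alpha<\ell-\gamma$
by~(a). Hence $\ell-t>\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first deduce the corollary from the theorem.

\begin{proof}[Proof of Corollary~\ref{cor:density}]
There are finitely many $\ell$-graphs $H$ on at most $L$ vertices.
By~\eqref{eq:moment}, w.h.p.\ none of those with $e(H)/v(H)>1/\alpha$ appears in
$\Hknp$. If $p=o(n^{-\alpha})$, the same holds for those with
$e(H)/v(H)=1/\alpha$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be a non-empty $F$-block. By a \emph{copy} we mean an $F$-copy in $B$.
A copy $Q$ \emph{extends} $H\subseteq B$ if it shares an edge with $H$ and
$Q\not\subseteq H$. Such a copy is \emph{regular for $H$} if $Q\cap H$ consists
of one edge and its $\ell$ vertices, and this edge is then its \emph{root}.
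Otherwise $v(Q\cap H)>\ell$ and the copy is \emph{degenerate for $H$}.

Start from any copy $G_0=F_0$. As long as $G_i\ne B$, some copy extends $G_i$, by
(B1) and (B3). Among these copies choose $F_{i+1}$ to be
\begin{enumerate}[(R1)]
\item a degenerate one, if possible;
\item failing that, one whose root is an edge of $F_i$, if possible;
\item failing that, an arbitrary one.
\end{enumerate}
Put $G_{i+1}=G_i\cup F_{i+1}$ and $N_{i+1}=E(G_{i+1})\setminus E(G_i)$, and call
step $i+1$ \emph{degenerate} if it uses (R1). The process ends with $G_s=B$.
Since
\[
 \phi(G_{i+1})=\phi(G_i)+\phi(F)-\phi(F_{i+1}\cap G_i),
\]
a degenerate step lowers $\phi$ by at least $1/e(F)$, by Lemma~\ref{lem:F}(a).
All other steps leave $\phi$ unchanged.

Call an index $i\in\{0,\dots,s\}$ \emph{bad} if $i=0$ or if step $i$ or step
$i+1$ is degenerate, and \emph{good} otherwise. Because (R1) has priority,
\begin{equation}\label{eq:rigid}
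 \text{if $i$ is good, then no copy is degenerate for $G_{i-1}$ or for $G_i$.}
\end{equation}
We derive the following claim from this in Section~\ref{sec:claim}.

\begin{claim}\label{claim}\leavevmode
\begin{enumerate}[(a)]
\item If $i$ is good, then at least two edges of $N_i$ are roots of copies that
are regular for $G_i$.
\item If there are $d$ degenerate steps in total, then $v(B)\le v(2v+1)(2d+1)$.
\end{enumerate}
\end{claim}

Let $D=(\ell+1)e(F)$ and suppose that $v(B)>L=5v^2D$. By Claim~\ref{claim}(b)
there are at least $D$ degenerate steps. If the $D$-th of them is step $k$, then
\begin{equation}\label{eq:witness}
 e(G_k)\ge k\qquad\text{and}\qquad \phi(G_k)\le\ell-D/e(F)=-1 .
\end{equation}
Let $\mathcal H_k$ be the set of isomorphism types of all $\ell$-graphs $G_k$
that arise in this way from some block.

To bound $|\mathcal H_k|$, first specify which of the indices $0,\dots,k-1$ are
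bad. There are at most $2^k$ choices, and at most $2D$ of these indices are bad.
Number the vertices in order of appearance, and describe $F_{i+1}$ by stating, for
each vertex of $F$, either that its image is new or which vertex of $G_i$ it is.
If $i$ is good, then step $i+1$ uses (R2) by Claim~\ref{claim}(a). All old
vertices of $F_{i+1}$ then lie in $F_i$, which leaves at most $(v+1)^v$
descriptions. If $i$ is bad, there are at most $(vk+1)^v\le(v+1)^vk^v$
descriptions. Therefore
\[
 |\mathcal H_k|\le 2^k(v+1)^{vk}k^{2Dv}=(2c)^{-k}k^{2Dv}.
\]
By \eqref{eq:moment} and \eqref{eq:witness}, the probability that $\Hknp$
contains an $F$-block with more than $L$ vertices is at most
\[
 \sum_{k\ge1}|\mathcal H_k|\,\frac{c^k}{n}
 \le\frac1n\sum_{k\ge1}\frac{k^{2Dv}}{2^k}=O(1/n). \qedhere
\]
\end{proof}

\subsubsection{Proof of Claim~\ref{claim}}\label{sec:claim}

Let $i$ be good. Then $F_i$ is regular for $G_{i-1}$, so $|N_i|=e(F)-1$. An edge
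of $N_i$ meets $V(G_{i-1})$ only inside the root of $F_i$, and hence
\begin{equation}\label{eq:small}
 \text{each $f\in N_i$ meets $V(G_{i-1})$, and every other edge of $G_i$,
 in at most $\gamma$ vertices.}
\end{equation}
Let $W_i$ be the set of vertices of $G_{i-1}$ covered by the edges of $N_i$.
Lemma~\ref{lem:F}(b), applied to the root of $F_i$, gives $|W_i|>\gamma$.

Every copy $Q$ that contains an edge of $N_i$ is of one of two types:
\begin{enumerate}[(I)]
\item $Q$ is regular for $G_i$, and its root lies in $N_i$;
\item $E(Q)$ consists of $N_i$ and one edge of $G_{i-1}$, and this edge contains
$W_i$.
\end{enumerate}
Indeed, if $Q\not\subseteq G_i$, then (I) holds by~\eqref{eq:rigid}. If
$Q\subseteq G_i$, then $Q$ extends $G_{i-1}$, because it has more than $|N_i|$
edges. By~\eqref{eq:rigid} it is regular for $G_{i-1}$. Its $e(F)-1$ non-root
edges thus make up $N_i$, and its root $V(Q)\cap V(G_{i-1})$ contains $W_i$.

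\begin{proof}[Proof of (a)]
Call an edge of $N_i$ \emph{branching} if it is the root of a copy of type~(I).
A non-branching edge of $N_i$ lies in precisely the copies of type~(II). Suppose
that at most one edge of $N_i$ is branching.

If $\gamma=\ell-1$, then $|W_i|=\ell$, so $F_i$ is the only copy of type~(II). If
$\gamma<\ell-1$, then $|N_i|\ge3$, so $N_i$ has at least two non-branching edges,
and these are all equivalent. In either case no non-branching edge of $N_i$ is
closed. So $F_i$ has at most two closed edges, contrary to (B2).
\end{proof}

\begin{proof}[Proof of (b)]
Let there be $g$ good and $b$ bad indices, so that $b\le2d+1$. Let $X$ be the
union of the sets $V(F_j)$ over all bad $j$. The sets
$V(G_i)\setminus V(G_{i-1})$ are disjoint and $|X|\le vb$, so for at least $g-vb$
good indices $i$ this set avoids $X$. By~(a), the corresponding sets $N_i$
together contain at least $2(g-vb)$ branching edges. We map these edges
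injectively to good indices.

Let $f\in N_i$ be such an edge, and fix a copy $Q$ that is regular for $G_i$ with
root $f$. By Lemma~\ref{lem:F}(b) and~\eqref{eq:small}, some vertex
$u\in f\setminus V(G_{i-1})$ lies in another edge $h$ of $Q$. We have $h\in N_j$
for some $j>i$, and we map $f$ to $j$. The index $j$ is good, since $u\in V(F_j)$
and $u\notin X$.

The copy $Q$ contains two edges of $G_j$, namely $f$ and $h$, so it has type~(II)
with respect to $j$. Hence $W_j\subseteq f$. As $|W_j|>\gamma$, it follows
from~\eqref{eq:small} that at most one edge added at a good index contains $W_j$.
So the map is injective.

We conclude that $2(g-vb)\le g$, that is, $g\le 2vb$. Thus
$v(B)\le v(g+b)\le v(2v+1)(2d+1)$.
\end{proof}

\section{Applications}\label{sec:applications}

The lower bounds in \cite[Theorems~3, 5 and~7]{NPSS} combine
Corollary~\ref{cor:density} with deterministic colouring lemmas, which we do not
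revisit. To illustrate how blocks arise, we recall the reduction
of~\cite{NPSS} for two of the properties studied there.

Fix $r\ge2$. In the \emph{Ramsey} case, let $G\to F$ mean that every
$r$-colouring of $E(G)$ has a monochromatic $F$-copy. In the \emph{anti-Ramsey}
case, let it mean that every colouring of $E(G)$ using no colour more than $r$
times has an $F$-copy whose edges have distinct colours.

\begin{corollary}
Let $F$ be a strictly $\ell$-balanced $\ell$-graph with at least four edges. In
either case, suppose that $B\to F$ implies $m(B)>m_\ell(F)$. Then w.h.p.\
$\Hknp\not\to F$ for $p\le cn^{-1/m_\ell(F)}$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:density}, it is enough to show that every
inclusion-minimal $B$ with $B\to F$ is an $F$-block. Condition (B1) is immediate
from minimality. If (B3) failed, we could colour the two parts separately, using
disjoint sets of colours in the anti-Ramsey case.

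No two distinct edges of $B$ are equivalent. Otherwise we could colour the rest
of $B$ by minimality, and give these two edges different colours in the Ramsey
case, or one new colour in the anti-Ramsey case. In particular, each $F$-copy has
at most one edge that lies in no other $F$-copy. Its remaining edges, of which
there are at least three, are closed. This is (B2).
\end{proof}

\end{document}
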